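\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sC}{\mathsf C}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\dist}{dist}

\title{An exact Marstrand projection theorem for lines and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marstrand projection theorem, affine Grassmannian, exceptional set estimate, Kakeya problem}
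\subjclass[2020]{28A75, 28A78}

\begin{document}

\begin{abstract}
Let $1<k<n$ and let $\bA$ be a Borel set of lines in $\R^n$. Project the lines of $\bA$ to a $k$-dimensional subspace $V$. We show that the Hausdorff dimension of the resulting set of lines is the same for almost every $V$, that no $V$ gives a larger value, and we compute this value. It depends only on how $\bA$ concentrates near families of concurrent lines. The same formula holds for sets of $l$-planes up to dimension $2(k-l)$, and this range is optimal. For every $k$ and $n$, the result implies the three-dimensional Kakeya conjecture. The volume estimate of Wang and Zahl is the one deep input of the proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le l<k<n$ and put
\[ K=k-l,\qquad q=n-k,\qquad m=l+1. \]
We write $G(k,n)$ for the Grassmannian, $A(l,n)$ for the manifold of affine $l$-planes in $\R^n$, $P_V$ for the orthogonal projection onto $V$, and $\dim$ for Hausdorff dimension. For $\bA\subset A(l,n)$ and $V\in G(k,n)$, let
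\[ \pi_V(\bA)=\{P_V(L): L\in\bA,\ \dim P_V(L)=l\}. \]
Thus planes that collapse are discarded. The $l$-planes in $V$ form a manifold of dimension $mK$.

For a Borel set of points, the theorem of Marstrand and Mattila \cite{Marstrand,Mattila75} gives the dimension of almost every projection in terms of the dimension of the set. For lines there can be no such formula. In $\R^3$, the lines through a point and the lines in a plane both form $2$-dimensional families, but their typical projections to planes have dimensions $1$ and $2$. Gan \cite{Gan} found the worst case: if $\bA$ is a Borel set of lines with $\dim\bA=\alpha$, then almost every projection has dimension at least
\begin{equation}\label{ganbound}
\min\big\{2K,\ \max\{\min\{\alpha,K\},\,\alpha-q\}\big\},
\end{equation}
and this is sharp. His examples are unions of families of concurrent lines. This leaves the question that Marstrand's theorem answers for points: \emph{for a given $\bA$, what is the dimension of a typical projection?} We answer it, by showing that concurrent lines are the only cause of a loss of dimension.

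For $L\in A(l,n)$, let $\hat L\subset\R^{n+1}$ be the span of $L\times\{1\}$. For subspaces $F,F'$ of $\R^{n+1}$, let $d(F,F')=\max\{\dist(p,F'):p\in F,\ |p|=1\}$. We give $A(l,n)$ the metric $d(\hat L,\hat L')$.

\begin{definition}\label{defbdim}
Let $0<a\le b$. A \emph{bush of type $(a,b)$} is a set
\[ \bB=\{L\in A(l,n): d(\hat L_0,\hat L)\le b,\ d(F,\hat L)\le a\}, \]
where $L_0\in A(l,n)$ and $F$ is a hyperplane of $\hat L_0$. The \emph{bush dimension} $\bdim_K\bA$ of a nonempty set $\bA$ is the supremum of those $s\in[0,2K]$ for which some nonzero Borel measure $\mu$, compactly supported in $\bA$, satisfies
\begin{equation}\label{frostman}
\mu(\bB)\le\min\{b^s,\ b^Ka^{s-K}\}
\end{equation}
for all $0<a\le b$ and all bushes $\bB$ of type $(a,b)$.
\end{definition}

When $l=1$, a bush consists of the lines that are $b$-close to a given line and pass within $a$ of a given point of it, possibly the point at infinity. Bushes with $a=b$ are balls, so $\bdim_K\bA\le\dim\bA$. Here is our main result.

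\begin{theorem}\label{lines}
Let $1<k<n$ and let $\bA\subset A(1,n)$ be a nonempty Borel set. Then
\[ \dim\pi_V(\bA)=\bdim_{k-1}\bA\qquad\text{for a.e. }V\in G(k,n), \]
and $\dim\pi_V(\bA)\le\bdim_{k-1}\bA$ for every $V\in G(k,n)$.
\end{theorem}

In particular, $\dim\pi_V(\bA)$ is almost surely constant, and if one projection of $\bA$ is large, then almost all are. Theorem \ref{lines} is the case $l=1$ of the following.

\begin{theorem}\label{planes}
Let $1\le l<k<n$ and let $\bA\subset A(l,n)$ be a nonempty Borel set. Then $\min\{\dim\pi_V(\bA),2K\}\le\bdim_K\bA$ for every $V\in G(k,n)$, with equality for a.e. $V$.
\end{theorem}

\begin{remark}
A bush of type $(a,b)$ is covered by $O((b/a)^{K+q})$ balls of radius $a$. So an $\alpha$-dimensional Frostman measure gives it mass $O(\min\{b^\alpha,b^{K+q}a^{\alpha-K-q}\})$, and \eqref{ganbound} follows from Theorem \ref{lines}. In Section \ref{sec6} we show that Theorem \ref{lines}, for any one pair $(k,n)$, implies the Kakeya set conjecture in $\R^3$. We also show there that for $l\ge2$ the cutoff $2K$ cannot be raised.
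\end{remark}

Theorem \ref{planes} follows from an upper bound and an exceptional set estimate, the latter applied with $\e=1,\frac12,\frac13,\dots$. In both, $\bA$ is nonempty and Borel.

\begin{proposition}\label{upper}
For every $V$ we have $\min\{\dim\pi_V(\bA),2K\}\le\bdim_K\bA$.
\end{proposition}

\begin{proposition}\label{lower}
For every $\e>0$ there is $\eta>0$, depending only on $\e,l,k,n$, such that
\[ \dim\{V\in G(k,n):\dim\pi_V(\bA)<\bdim_K\bA-\e\}\le k(n-k)-\eta. \]
\end{proposition}

We will work in coordinates. Fix $U\in G(l,n)$ and orthonormal bases of $U$ and $U^\perp$. The $l$-planes that are graphs over $U$ are
\[ L_X=\{(x,X\hat x):x\in\R^l\},\qquad X\in\R^{(K+q)\times m},\quad \hat x=(x,1). \]
If $V=U\oplus V'$ with $V'\subset U^\perp$, then $P_V(L_X)$ is the graph of $P_{V'}X$. For a unit vector $f\in\R^m$ and $0<a\le b$, define the \emph{box}
\[ Z(X_0,f;a,b)=\{X:|X-X_0|\le b,\ |(X-X_0)P_{f^\perp}|\le a\}. \]
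The space $\hat L_X$ is the graph of the linear map $X$. Let $F$ be the part of $\hat L_{X_0}$ lying over $f^\perp$. On a bounded set of matrices we then have $d(\hat L_{X_0},\hat L_X)\sim|X-X_0|$ and $d(F,\hat L_X)\sim|(X-X_0)P_{f^\perp}|$. Also, a bush lies in a bush of comparable type centered at any of its members. So for a measure with compact support in the chart, testing \eqref{frostman} on bushes or on boxes is the same up to a constant factor.

With this, the upper bound is quick.

\begin{proof}[Proof of Proposition \ref{upper}]
Let $0<s<\min\{\dim\pi_V(\bA),2K\}$. The set $\pi_V(\bA)$ is analytic, so it carries a measure $\nu\ne0$ with $\nu(B_r)\le r^s$ for all balls $B_r$. Lift $\nu$ to $\bA$ by a measurable section \cite[Theorem 18.1]{Kechris}. Let $\mu$ be the restriction of the lift to a compact set of positive mass that lies in one chart with $U\subset V$. The image of $Z(X_0,f;a,b)$ under $X\mapsto P_{V'}X$ is covered by one ball of radius $b$, and also by $O((b/a)^K)$ balls of radius $a$. Hence a multiple of $\mu$ satisfies \eqref{frostman}.
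\end{proof}

Proposition \ref{lower} comes from a discretized estimate. Split a matrix as $X=\binom AB$ with $A\in\R^{K\times m}$ and $B\in\R^{q\times m}$, and let
\[ \pi_TX=A+TB,\qquad T\in\R^{K\times q}. \]
Call a measure $\mu\neq0$ \emph{$\de$-admissible} if it has finite support in the unit ball and
\[ \mu(Z(X_0,f;a,b))\le(ab)^K\qquad\text{whenever }\de\le a\le b. \]
Its total mass $\|\mu\|$ is then at most $1$. Put $h_\rho(X,T)=\mu\{X':|\pi_T(X'-X)|\le\rho\}$.

\begin{theorem}\label{discrete}
For every $\e>0$ there are $\eta,\de_0>0$ with the following property. Let $\de<\de_0$ and let $\mu$ be $\de$-admissible. Choose $X$ with law $\mu/\|\mu\|$ and, independently, $T$ uniformly in the unit ball. Then
\[ \PP\big(h_\de(X,T)>\de^{2K-\e}\big)\le\de^\eta. \]
\end{theorem}

\begin{remark}
Theorem \ref{discrete} says that the affine spaces $\{(T,\pi_TX):T\in\R^{K\times q}\}$ overlap little. For $(l,k,n)=(1,2,3)$ they are lines in $\R^3$, and the statement is a form of the theorem of Wang and Zahl \cite{WZ}. For $l=1$ and $k=2$ they are planes of codimension two in $\R^n$. The Kakeya problem for such planes under the convex Wolff axioms was recently treated by Lai, Pang, Sethi and Wang \cite{LPSW}, whose work also uses slicing. We claim no novelty for Theorem \ref{discrete} in those cases. The main new case is $K\ge2$, which includes the projections of lines to subspaces of every dimension $k\ge3$. Bounds that depend only on $\dim\bA$ appear, for the related problem of unions, in \cite{Zahl,GanUnions}. Du \cite{Du} conjectured that for general families of projections a failure of Marstrand's theorem is always witnessed by a linear subspace.

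We restrict $T$ to a random line with a rank one direction. After slicing, this is a Kakeya problem in $\R^3$, and the Wang--Zahl theorem explains any excess overlap by a bush. That bush depends on the line. The main task is to show that, in an extremal counterexample, all the lines produce the same bush. We use several known devices: the greedy selection of dense convex sets from \cite{WZ,GWZ}, C\'ordoba's $L^2$ argument \cite{Cordoba} in Wolff's hairbrush form \cite{Wolff}, and the energy argument of Kaufman and Mattila \cite{Kaufman,Mattila75}. Definition \ref{defbdim} is modeled on Falconer's singular value function \cite{Falconer} and on the dimension profiles of \cite{FH}.
\end{remark}

Section \ref{sec2} collects the tools. Section \ref{sec3} deduces Proposition \ref{lower} from Theorem \ref{discrete}, which is proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} concerns the range above $2K$.

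\section{Preliminary}\label{sec2}

\subsection{Notation and refinements}
We use $|\cdot|$ for Euclidean norms and for Lebesgue measure, and $|F|_\de$ for the least number of $\de$-balls covering $F$. Constants in $\lesssim$ and $\sim$, and the constants $c,C$, depend only on $l,k,n$ unless we say otherwise.

In Sections \ref{sec4} and \ref{sec5}, all objects depend on a sequence $\de\to0$. We write $f\la g$ if $f\le\de^{-o(1)}g$, uniformly in all other parameters. An event is \emph{substantial} if its probability is $\ga1$. We will shrink a substantial event $\cG$ finitely many times, in two ways.

\smallskip
\noindent\textbf{(R1)} Suppose that for each $\gamma>0$ there is $\eta>0$ such that the part of $\cG$ where $f>\de^{-\gamma}g$ has probability at most $\de^\eta$ for small $\de$. Letting $\gamma\to0$ slowly, we get a substantial part of $\cG$ on which $f\la g$. We may treat $O(\log\frac1\de)$ inequalities at once. By Markov's inequality, this applies if $\mathbb E(1_\cG f/g)\la1$.

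\smallskip
\noindent\textbf{(R2)} Given any conditioning, we may discard the part of $\cG$ on which the conditional probability of $\cG$ is less than $\PP(\cG)/2$.

\smallskip
Throughout, $w$ and $\omega$ are uniformly random unit vectors in $\R^K$ and $\R^q$, and $Q$ is a uniformly random $m\times2$ matrix with orthonormal columns. They are independent. For a column $v\in\R^q$, a row $\zeta\in\R^m$ and $B\in\R^{q\times m}$, we have the elementary bounds
\begin{equation}\label{sublevel}
\begin{gathered}
\PP(|\omega^\top v|\le\rho)\lesssim\frac\rho{|v|},\qquad
\PP(|\zeta Q|\le\rho)\lesssim\Big(\frac\rho{|\zeta|}\Big)^2,\\
\PP(|\omega^\top BQ|\le\rho)\lesssim\Big(\frac\rho{|B|}\Big)^{1/2}.
\end{gathered}
\end{equation}
We also use the standard sublevel set estimate for polynomials. It shows that a fixed determinant formed from independent copies of $w,\omega,Q$, if not identically zero, has absolute value at most $\theta$ with probability $\lesssim\theta^c$.

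\subsection{A weighted Kakeya estimate}
The following is \cite[Corollary 1.10]{WZ}; see also \cite[Theorem 1.1]{GWZ}.

\begin{theorem}[Wang--Zahl]\label{WZ}
For every $\gamma>0$ there is $\eta>0$ such that the following holds for small $\de$. Let $\mathbb T$ be a set of essentially distinct $\de$-tubes in the unit ball of $\R^3$, with at most $\de^{-\eta-2}|W|$ tubes in each convex set $W$. Choose a measurable subset of volume at least $\de^{2+\eta}$ in each tube. Then the union of these subsets has volume at least $\de^{2+\gamma}\#\mathbb T$.
\end{theorem}

By a \emph{plank with sides $a,b$} we mean a set $(x_0+R)\times(y_0+R)\subset\R^2\times\R^2$, where $R$ is an $a\times b$ rectangle centered at $0$.

\begin{lemma}\label{weighted}
For every $\gamma>0$ there is $\eta>0$ such that the following holds for small $\de$. Let $\nu$ be a finitely supported measure on $\{(x,y)\in\R^2\times\R^2:|x|,|y|\le2\}$. Suppose that every plank with sides $a,b\ge\de$ has measure at most $Dab/\de^2$. Let $F\subset[-1,1]\times\R^2$ be a Borel set with slices $F_t$. Then
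\[ \int_{-1}^1\nu\{x+ty\in F_t\}\,dt\le\de^\eta\|\nu\|+\de^{-\gamma}D\int_{-1}^1|F_t|_\de\,dt. \]
\end{lemma}

\begin{proof}
Let $G$ be the set of $(x,y)$ with $|\{t:x+ty\in F_t\}|\ge\de^\eta$. It suffices to prove $2\nu(G)\le\de^{-\gamma}D\int|F_t|_\de\,dt$. If $G\ne\emptyset$, the integral is at least $\de^\eta$. So we may assume $\nu(G)\ge D$.

Sample $J=\lfloor\nu(G)/D\rfloor$ independent points from the normalized restriction of $\nu$ to $G$. A plank receives at most $ab/\de^2$ points on average. Apply Chernoff's bound to a net of $\de^{-O(1)}$ planks. We get a sample for which every plank with sides $a,b\ge\de$ receives $\lesssim\log(1/\de)\,ab/\de^2$ points.

Consider the $\de$-neighborhoods of the segments $\{(t,x+ty):|t|\le1\}$ from this sample. Suppose that a convex set $W$ contains some of them, and let $W_0=(W-W)\cap\{t=0\}$. Then $W_0$ contains a $\de$-disc, and its area is $\lesssim|W-W|\lesssim|W|$. For two tubes in $W$ we have $x-x'\in W_0$ and $y-y'\in2W_0$. So the tubes in $W$ come from one plank with $ab\lesssim|W|$, and there are $\lesssim\log(1/\de)|W|/\de^2$ of them. In particular, we can select $\gtrsim J/\log(1/\de)$ essentially distinct tubes.

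In each tube take the horizontal $\de$-discs centered at the points of $F$ on its axis. Their union over all tubes has volume $\lesssim\de^2\int|F_t|_\de\,dt$. Dilate by a constant, extend the tubes to unit length, and apply Theorem \ref{WZ} with $\gamma/2$. This gives the claim if $\eta$ is small enough.
\end{proof}

\subsection{Slices of a finite set}

\begin{lemma}\label{slices}
Let $\cD\subset\R^{K\times m}$ be a $\de$-separated set of $D$ points, and fix $C_0\ge1$. Choose $z\in\cD$ uniformly. Let $\alpha>0$ be the probability, over $z$ and $w$, that at least $H$ points $z'\in\cD$ satisfy $|P_{w^\perp}(z'-z)|\le C_0\de$. Then $H\lesssim_{C_0}\alpha^{-C}D^{1/K}$.
\end{lemma}

\begin{proof}
This is trivial for $K=1$. Otherwise take independent copies $w_1,\dots,w_K$ of $w$. By H\"older's inequality, the event holds for all $K$ of them with probability at least $\alpha^K$. Discarding tuples with small determinant, we find a tuple with $|\det(w_1,\dots,w_K)|\gtrsim\alpha^C$, and a set $\cD'\subset\cD$ of at least $\alpha^KD/2$ points for which the event holds with every $w_i$. Then $|P_{w_i^\perp}\cD'|_\de\lesssim D/H$ for each $i$.

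Write $z=\sum_iw_iz_i$ with rows $z_i\in\R^m$, and round each $z_i$ to $\de\mathbb Z^m$. This map is $O(1)$-to-one on $\cD$. Forgetting any one $z_i$ leaves $\lesssim\alpha^{-C}D/H$ tuples from $\cD'$. The discrete Loomis--Whitney inequality \cite{LW} gives $(\#\cD')^{K-1}\lesssim\alpha^{-C}(D/H)^K$, which is the claim.
\end{proof}

\section{Theorem \ref{discrete} implies Proposition \ref{lower}}\label{sec3}

Let $\eta\le1$ be the exponent given by Theorem \ref{discrete} for $\e/4$. Choose $s>\bdim_K\bA-\e/2$, with $0\le s\le2K$, and a measure $\mu$ on $\bA$ that satisfies \eqref{frostman}. We show that $\dim\pi_V(\bA)\ge s-\e/2$ outside a set of dimension at most $k(n-k)-\eta/2$.

Fix $L_1$ in the support of $\mu$. The subspaces $V$ that collapse $L_1$ form a proper algebraic subset of $G(k,n)$, which we may ignore. So it suffices to treat a small neighborhood $\mathcal V$ of a given $V_1$ that does not collapse $L_1$. Let $U_1\subset V_1$ be the direction of $P_{V_1}(L_1)$. Restrict $\mu$ to a small closed ball around $L_1$. Choose a neighborhood $\mathcal U$ of $U_1$ so small that the support of $\mu$ is a bounded set in the chart of every $U\in\mathcal U$, with a uniform bound. In this section, constants may depend on these choices. Put
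\[ h_\de(L,V)=\mu\{L':\dist(P_V(L'),P_V(L))\le\de\}. \]

Fix $U\in\mathcal U$. If the neighborhoods are small, there is a basis of $U^\perp$ in which every $V\in\mathcal V$ containing $U$ is the sum of $U$ and the row space of a matrix $(I_K\ \,T)$ with $|T|\le1$. The distance between $P_V(L_X)$ and $P_V(L_{X'})$ is then comparable to $|\pi_T(X-X')|$. The invariant measure on these $V$ is comparable to $dT$.

For $\de\le a\le b$ we have $\de^{2K-s}b^Ka^{s-K}\le(ab)^K$. Move the mass of each $\de$-cube to one of its points, dilate by a constant, and multiply by $c\de^{2K-s}$. The resulting measure is admissible at scale $C\de$. By Theorem \ref{discrete}, the pairs $(L,V)$ with $V\supset U$ and $h_\de(L,V)>C\de^{s-\e/4}$ have measure $\lesssim\de^\eta$. Now integrate over $U\in\mathcal U$. Among the $l$-dimensional subspaces of any $V\in\mathcal V$, those in $\mathcal U$ have measure $\gtrsim1$. Therefore
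\begin{equation}\label{badpairs}
\int_{\mathcal V}\mu\{L:h_\de(L,V)>C\de^{s-\e/4}\}\,dV\lesssim\de^\eta.
\end{equation}

Let $\mathcal B_\de$ be the set of $V$, in a slightly smaller neighborhood of $V_1$, such that
\[ \mu\{L:h_\de(L,V)>\de^{s-\e/2}\}>\de^{\eta/2}. \]
We have $h_\de(L,V)\le h_{C\de}(L,V^*)$ whenever $V^*$ is within $\de$ of $V$. So \eqref{badpairs} at scale $C\de$ shows that the $\de$-neighborhood of $\mathcal B_\de$ has measure $\lesssim\de^{\eta/2}$. Hence $\limsup_j\mathcal B_{2^{-j}}$ has dimension at most $k(n-k)-\eta/2$.

If $V$ is outside this set, the Borel--Cantelli lemma shows that the projection of $\mu$ has lower local dimension at least $s-\e/2$ almost everywhere. Thus $\dim\pi_V(\bA)\ge s-\e/2$. \qed

\section{The structure of an extremal counterexample}\label{sec4}

Let $\cS(\e)$ be the assertion of Theorem \ref{discrete} for a given $\e$. Since $\|\mu\|\le1$, the assertion $\cS(2K)$ is trivial. Put $\kappa=\inf\{\e>0:\cS(\e)\text{ holds}\}$. We assume $\kappa>0$ and derive a contradiction. Let
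\[ M=\de^{2K-\kappa},\qquad \kappa'=\kappa/K\in(0,2]. \]
Our probability space consists of the independent variables $X,T,w,\omega,Q$. We write $X'=\binom{A'}{B'}$ for a second matrix. Define the normalized fiber measure
\[ \phi_{X,T}=M^{-1}\,\mu\big|_{\{X':\,|\pi_T(X'-X)|\le\de\}}. \]

\subsection{Consequences of extremality}

\begin{lemma}\label{extremal}
There are a sequence $\de\to0$, $\de$-admissible measures $\mu$, and a substantial event $\cE$ depending only on $(X,T)$, on which $h_\de(X,T)\ga M$ and
\begin{equation}\label{twoends}
h_\rho(X,T)\la\rho^{2K-\kappa},\qquad \phi_{X,T}(B(X,\rho))\la\rho^\kappa\qquad\text{for all }\rho\ge\de.
\end{equation}
In particular, $\|\phi_{X,T}\|\la1$ on $\cE$.
\end{lemma}

\begin{proof}
For large $i$, the failure of $\cS(\kappa-1/i)$ gives $\de<1/i$ and $\mu$ with $\PP(h_\de>\de^{1/i}M)>\de^{1/i}$. So $h_\de\ga M$ on a substantial event. We obtain \eqref{twoends} from (R1). It suffices to consider $\rho=2^j\de\le1$. Fix $\gamma>0$.

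If $\rho\ge\de^{\gamma/2K}$, then $h_\rho\le1\le\de^{-\gamma}\rho^{2K-\kappa}$. Otherwise apply $\cS(\kappa+\gamma)$ at scale $\rho$. It gives the same bound outside an event of probability $\rho^\eta\le\de^{\gamma\eta/2K}$.

For the second bound, if $\rho\le\de^{1-\gamma/2K}$, then $\mu(B(X,\rho))\le\rho^{2K}\le\de^{-\gamma}\rho^\kappa M$. Otherwise take boundedly overlapping balls of radius $2\rho$ such that every $\rho$-ball lies in one of them. Restrict $\mu$ to one of these balls, rescale it to the unit ball, and multiply by $(2\rho)^{-2K}$. The result is zero or $(\de/2\rho)$-admissible. By $\cS(\kappa+\gamma)$, outside an event of probability $\lesssim(\de/\rho)^\eta$ we have
\[ M\phi_{X,T}(B(X,\rho))\lesssim\rho^{2K}(\de/\rho)^{2K-\kappa-\gamma}\le\de^{-\gamma}\rho^\kappa M.\qedhere \]
\end{proof}

Let $\cD_T$ be the set of centers of the $\de$-grid cubes of $\R^{K\times m}$ that contain $\pi_TX$ for some $X$ in the support of $\mu$ with $(X,T)\in\cE$. Write $z(X)$ for the center of the cube containing $\pi_TX$. Each of these cubes has $\pi_T\mu$-mass $\la M$, and a fixed dilate of it has mass $\ga M$. Hence, for all $\rho\ge\de$ and all $z$,
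\begin{equation}\label{counts}
\#\cD_T\la\|\mu\|/M,\qquad \#(\cD_T\cap B(z,\rho))\la(\rho/\de)^{2K-\kappa}.
\end{equation}

\subsection{Planar slices}
Given $T$ and $w$, partition the support of $\mu$ into \emph{cells}, according to the $\de$-grid cube that contains $P_{w^\perp}\pi_TX$. Given also $Q$, put
\[ \psi(X)=w^\top(\pi_TX)Q\in\R^2. \]

\begin{lemma}\label{porous}
There is a substantial event $\cE_1\subset\cE$, not involving $\omega$, with the following property. Fix $T,w,Q$ and a cell $\sC$. Let $\sC_1$ be the set of $X\in\sC$ for which $\cE_1$ holds, and let $\sigma$ be the image of $\mu|_{\sC_1}$ under $\psi$. Then every disc $\Delta$ of radius $\rho\ge\de$ satisfies
\begin{equation}\label{porosity}
|\pi_T(\sC_1\cap\psi^{-1}\Delta)|_\de\la(\rho/\de)^{2-\kappa'},\qquad \sigma(\Delta)\la M(\rho/\de)^{2-\kappa'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cD(X)$ be the set of $z\in\cD_T$ with $|P_{w^\perp}(z-z(X))|\le C_0\de$. Here $C_0$ is chosen so that $z(X')\in\cD(X)$ whenever $X'$ is in the cell of $X$ and $(X',T)\in\cE$.

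Fix a dyadic multiple $\rho\lesssim1$ of $\de$, and fix $\gamma>0$. Apply Lemma \ref{slices} to the part of $\cD_T$ in the triple of each $\rho$-grid cube, and use \eqref{counts}. We find that the inequality
\begin{equation}\label{slicecount}
\#\big(\cD(X)\cap B(z(X),\rho)\big)\le\de^{-\gamma}(\rho/\de)^{2-\kappa'}
\end{equation}
fails only for a proportion $\la\de^{\gamma/C}$ of the pairs $(z(X),w)\in\cD_T\times S^{K-1}$. Each cube has mass $\la M$ and $\#\cD_T\la\|\mu\|/M$. So the part of $\cE$ where \eqref{slicecount} fails has probability $\la\de^{\gamma/C}$. By (R1), we may assume that the left side of \eqref{slicecount} is $\la(\rho/\de)^{2-\kappa'}$ for all $\rho\ge\de$.

Now average over $Q$ using \eqref{sublevel}. The expected number of $z\in\cD(X)$ with $|w^\top(z-z(X))Q|\le\rho$ is
\[ \la\sum_{j\ge0}2^{-2j}(2^j\rho/\de)^{2-\kappa'}\la(\rho/\de)^{2-\kappa'}. \]
By (R1), this bound holds for all $\rho\ge\de$ on a substantial event $\cE_1$. Apply it, with $C\rho$ in place of $\rho$, at any point of $\sC_1\cap\psi^{-1}\Delta$. This gives the first inequality in \eqref{porosity}. The second follows because each cube has mass $\la M$.
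\end{proof}

\subsection{Lines in the parameter space}
Write $T=T_0+t\,w\omega^\top$ with $T_0\perp w\omega^\top$, so that $|t|\le1$. The cells do not depend on $t$, and
\[ \psi(X)=x+ty,\qquad x=w^\top(\pi_{T_0}X)Q,\quad y=\omega^\top BQ. \]
Fix a maximal $\de$-separated set $\Theta$ of directions in the plane, represented by unit vectors. Make a finite list of planks as follows. Their centers are bounded points of the $\de$-grid. Their sides $\de\le a\le b\le C$ are dyadic multiples of $\de$. The side of length $a$ is parallel to some $e\in\Theta$. For any plank with sides at least $\de$, the part where $|x|,|y|\le2$ lies in a listed plank whose sides are at most a constant times larger.

Fix $\gamma>0$ and $T_0,w,\omega,Q$. In each cell, we repeat the following step for as long as possible. Find the first listed plank for which the set $Y$ of remaining points $X$ with $(x,y)$ in that plank satisfies
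\[ \mu(Y)\ge\de^{2\gamma}Mab/\de^2, \]
and remove $Y$. We call the removed sets \emph{pieces}. Each has its own $a,b,e$. The pieces are disjoint, they depend measurably on the data, and \emph{they do not depend on $t$}.

In a cell $\sC$, the image under $(x,y)$ of the remaining mass satisfies the hypothesis of Lemma \ref{weighted} with $D=C\de^{2\gamma}M$. Apply that lemma with
\[ F_t=F_{\sC,t}=\psi\{X\in\sC:(X,T)\in\cE\}. \]
Each cube of $\cD_T$ meets $O(1)$ cells, so $\sum_\sC|F_{\sC,t}|_\de\lesssim\#\cD_T\la\|\mu\|/M$. Sum over the cells and integrate over $T_0,w,\omega,Q$. The probability that $\cE$ holds and $X$ lies in no piece is $\la\de^\eta+\de^\gamma$.

Let $\gamma\to0$ slowly. Then, on a substantial part of $\cE_1$, the point $X$ lies in a piece $Y$, and all pieces satisfy $\mu(Y)\ga Mab/\de^2$. We write $e=e(X,T,w,\omega,Q)$ for the direction of the piece containing $X$, and give $e$ a fixed default value if there is none. Thus
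\begin{equation}\label{invariance}
e\text{ is unchanged when $T$ is moved parallel to }w\omega^\top.
\end{equation}
By (R2), conditioning on $T,w,\omega,Q$ and the piece, we may also assume that $Y_1=Y\cap\sC_1$ satisfies
\begin{equation}\label{heavy}
\mu(Y_1)\ga\mu(Y)\ga Mab/\de^2.
\end{equation}

\subsection{The pieces are long and thin}

\begin{lemma}\label{thin}
There is $\de_1$ with $\de\le\de_1\la\de$ such that, on a substantial event, we have \eqref{heavy}, $2a\le\de_1$, $b\ga1$, and
\begin{gather}
\phi_{X,T}\{X':|\omega^\top(B'-B)Qe|\le\de_1\}\ga1,\label{strip}\\
\phi_{X,T}\{X':|\omega^\top(B'-B)Q|\le\rho\}\la\rho^{\min\{\kappa,1/2\}}\quad\text{for all }\rho\ge\de.\label{spread}
\end{gather}
\end{lemma}

\begin{proof}
The set $\psi(Y)$ lies in a $2a\times2b$ rectangle $R_Y$ whose short side is parallel to $e$. Cover $R_Y$ by $O(b/a)$ discs of radius $a$. By \eqref{heavy} and \eqref{porosity},
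\[ Mab/\de^2\la\sigma(R_Y)\la(b/a)M(a/\de)^{2-\kappa'}. \]
Since $\kappa'>0$, we get $a\la\de$.

Next cover $R_Y$ by $\de$-discs. By \eqref{porosity}, $\pi_T(Y_1)$ meets $\la ab/\de^2$ cubes of a grid whose cubes have diameter $\de$. The cubes that receive mass less than $\de^\gamma M$ from $Y_1$ therefore receive mass $\la\de^\gamma\mu(Y)$ in total. By (R1) we may assume that
\begin{equation}\label{inpiece}
\phi_{X,T}(Y)\ga1.
\end{equation}
Every $X'\in Y$ satisfies $|\omega^\top(B'-B)Qe|\le a$. This gives \eqref{strip}.

On the support of $\phi_{X,T}$ we have $|A'-A|\le|B'-B|+\de$. So \eqref{twoends} gives $\phi_{X,T}\{|B'-B|\le r\}\la r^\kappa$ for $r\ge\de$. By \eqref{sublevel} and a dyadic decomposition in $|B'-B|$, the bound \eqref{spread} holds on average over $\omega$ and $Q$. By (R1) we may assume that it holds pointwise. Finally, $|\omega^\top(B'-B)Q|\le2b$ for $X'\in Y$. Hence \eqref{inpiece} and \eqref{spread} give $b\ga1$.
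\end{proof}

\section{Proof of the discretized estimate}\label{sec5}

We now show that $e$ essentially depends on none of $w,\omega,T$.

\subsection{Dependence on $w$ and $\omega$}

\begin{lemma}\label{few}
There is a substantial event $\cG$, contained in the event of Lemma \ref{thin}, such that:
\begin{itemize}
\item[(a)] for fixed $X,T,Q,\omega$, the direction $e$ takes $\la1$ values on $\cG$;
\item[(b)] for fixed $X,T,Q,w$, the direction $e$ takes $\la1$ values on $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{spread}, there is $r\ga1$ such that \eqref{strip} remains true when we add the condition $|\omega^\top(B'-B)Q|\ge r$. The sets $\{\zeta\in\R^2:|\zeta\cdot e|\le\de_1,\ |\zeta|\ge r\}$, for $e\in\Theta$, overlap $\la1$ times. Since $\|\phi_{X,T}\|\la1$, only $\la1$ values of $e$ are possible.

(b) Fix $T,w,Q$ and a cell. The measure $\sigma$ of Lemma \ref{porous} does not depend on $\omega$. Enlarge each $R_Y$ to a $\de_1\times C$ rectangle with the same direction. Call a $\de_1\times C$ rectangle $R$ \emph{rich} if $\sigma(R)\ge\beta M/\de$. By Lemma \ref{thin}, we can choose $\beta\ga1$ so that $R_Y$ is rich whenever the event of that lemma holds.

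Let $R$ be rich and let $\de_1\le\theta\le\pi/2$. Let $H$ be the set of points of $R$ that lie in a rich rectangle whose angle with $R$ is between $\theta$ and $2\theta$. We claim that
\begin{equation}\label{hairbrush}
\sigma(H)\la(\de/\theta)^{\kappa'}M/\de.
\end{equation}
Take a maximal $(C_1\de_1/\theta)$-separated set $p_1,\dots,p_J\in H$, ordered along $R$, where $C_1$ is a large constant. Let $R_i\ni p_i$ be the corresponding rich rectangles. Every $\de$-disc has mass $\la M$, so $\sigma(H)\la JM/\theta$.

For $i\ne j$, the distance from $p_i$ to the axis of $R_j$ is $\gtrsim C_1|i-j|\de_1$. So if $R_i$ and $R_j$ meet, their angle is $\gtrsim|i-j|\de_1$, and $R_i\cap R_j$ lies in a rectangle of width $\de_1$ and length $O(1/|i-j|)$. Hence, for all $i,j$,
\[ \sigma(R_i\cap R_j)\la\frac M{\de(1+|i-j|)}. \]
The Cauchy--Schwarz inequality now gives $\sigma(\bigcup_iR_i)\ga JM/\de$. On the other hand, the union is covered by $O(1/\theta)$ discs of radius $\theta$. By \eqref{porosity},
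\[ JM/\de\la\theta^{-1}M(\theta/\de)^{2-\kappa'}. \]
So $J\la(\theta/\de)^{1-\kappa'}$, which proves \eqref{hairbrush}.

Apply this with $R=R_Y$ and sum over dyadic $\theta\ge\de^{1-\gamma}$. Recall that $\mu(Y)\ga M/\de$. The points $X\in Y_1$ for which $\psi(X)$ lies in a rich rectangle at angle at least $\de^{1-\gamma}$ to $R_Y$ thus have mass $\la\de^{\gamma\kappa'}\mu(Y)$. By (R1), on a substantial event $\cG$, every rich rectangle through $\psi(X)$ makes an angle $\la\de$ with $R_Y$. If $\cG$ holds for both $\omega$ and $\omega'$, with the same $X,T,Q,w$, then the two rectangles are rich and contain $\psi(X)$. So their directions differ by $\la\de$. Since $\Theta$ is $\de$-separated, (b) follows.
\end{proof}

By Fubini's theorem, we can fix a point $X$, a set $\mathcal Q$ of matrices $Q$ of probability $\ga1$, and for each $Q\in\mathcal Q$ a set $\Sigma_Q$ with $|\Sigma_Q|\ga1$, such that
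\[ \PP_{w,\omega}(\cG)\ga1\qquad\text{for all }Q\in\mathcal Q,\ T\in\Sigma_Q. \]
For such $Q$ and $T$, let $e_0(T)\in\Theta$ maximize $\PP_{w,\omega}(\cG\text{ and }e=e_0)$. We claim that
\begin{equation}\label{popular}
\PP_{w,\omega}\big(\cG\text{ and }e=e_0(T)\big)\ga1.
\end{equation}
Indeed, by (b) we can keep, for each $w$, only the pairs $(w,\omega)$ that give one value $e(w)$. The remaining pairs still have probability $\ga1$. By (R2), we may assume that each remaining $w$ is paired with a set of $\omega$ of probability $\ga1$. Some $\omega_0$ is paired with a set of $w$ of probability $\ga1$. By (a), $e(w)$ is constant on a subset of this set of probability $\ga1$. All the pairs whose $w$ is in this subset give the same $e$, and \eqref{popular} follows.

\subsection{Dependence on $T$}

\begin{lemma}\label{constant}
For each $Q\in\mathcal Q$ there is $e_Q\in\Theta$ with $|\{T\in\Sigma_Q:e_0(T)=e_Q\}|\ga1$.
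\end{lemma}

\begin{proof}
Let $p=Kq$, and take independent copies $(w_i,\omega_i)$ of $(w,\omega)$ for $1\le i\le p$. By \eqref{popular}, for each $T\in\Sigma_Q$ we have, with probability $\ga1$,
\begin{equation}\label{allequal}
e(X,T,w_i,\omega_i,Q)=e_0(T)\qquad\text{for all }i.
\end{equation}
Rank one matrices span $\R^{K\times q}$, so the determinant of the $p$ vectors $w_i\omega_i^\top$ is not identically zero. Discard the tuples for which it is too small, and apply Fubini's theorem. We obtain one tuple whose determinant has absolute value $\ga1$, and a set $\Sigma\subset\Sigma_Q$ with $|\Sigma|\ga1$ on which \eqref{allequal} holds.

Let $\Sigma^e=\{T\in\Sigma:e_0(T)=e\}$. If $p=1$, then \eqref{invariance} shows that only one $\Sigma^e$ is nonempty, and we are done. Otherwise let $\Pi_i$ be the orthogonal projection with kernel $\R w_i\omega_i^\top$. By \eqref{invariance} and \eqref{allequal}, for each $i$ the sets $\Pi_i\Sigma^e$, $e\in\Theta$, are disjoint. The Loomis--Whitney inequality in the basis $w_i\omega_i^\top$, followed by H\"older's inequality, gives
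\[ \sum_e|\Sigma^e|^{1-1/p}\la\sum_e\prod_{i=1}^p|\Pi_i\Sigma^e|^{1/p}\le\prod_{i=1}^p\Big(\sum_e|\Pi_i\Sigma^e|\Big)^{1/p}\lesssim1. \]
Hence $1\la\sum_e|\Sigma^e|\la\max_e|\Sigma^e|^{1/p}$.
\end{proof}

\subsection{The contradiction}
Put $u_Q=Qe_Q$, a unit vector in the column space of $Q$. Let $T\in\Sigma_Q$ satisfy $e_0(T)=e_Q$. By \eqref{strip} and \eqref{popular},
\[ \int\PP_\omega\big(|\omega^\top(B'-B)u_Q|\le\de_1\big)\,d\phi_{X,T}(X')\ga1. \]
By \eqref{sublevel}, the points with $|(B'-B)u_Q|>\de_2$ contribute $\la\de_1/\de_2$ to this integral. So there is $\de_2\la\de$ such that $\phi_{X,T}\{|(B'-B)u_Q|\le\de_2\}\ga1$. Define
\[ \Phi=\int_{\{T:\,(X,T)\in\cE\}}\phi_{X,T}\,dT. \]
Then $\|\Phi\|\la1$, and Lemma \ref{constant} gives
\[ \Phi\{X':|(B'-B)u_Q|\le\de_2\}\ga1\qquad\text{for every }Q\in\mathcal Q. \]

Take independent copies $Q_1,\dots,Q_{m-1}$ of $Q$. By H\"older's inequality,
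\[ \mathbb E\Big[1_{\{Q_1,\dots,Q_{m-1}\in\mathcal Q\}}\,\Phi\{X':|(B'-B)u_{Q_i}|\le\de_2\text{ for all }i\}\Big]\ga1. \]
A random $2$-plane contains a unit vector within $\theta$ of a given subspace of dimension at most $m-2$ with probability $\lesssim\theta^c$. So we may discard the tuples in which some $u_{Q_i}$ is too close to the span of the earlier ones. We obtain a tuple with $|u_{Q_1}\wedge\dots\wedge u_{Q_{m-1}}|\ga1$ for which the above $\Phi$-measure is $\ga1$.

Let $f$ be a unit vector orthogonal to all the $u_{Q_i}$. On a set of $\Phi$-measure $\ga1$ we then have $|(B'-B)P_{f^\perp}|\la\de$. On the support of each $\phi_{X,T}$ we also have $|A'-A+T(B'-B)|\le\de$. Therefore, for some $\de\le\de_3\la\de$,
\begin{equation}\label{oneBox}
\Phi(Z)\ga1,\qquad\text{where }Z=Z(X,f;\de_3,2).
\end{equation}

The box $Z$ does not depend on $T$, so the classical energy argument applies to it. Suppose that $|X'-X|\sim\rho\ge C\de$ and that $|\pi_T(X'-X)|\le\de$ for some $|T|\le1$. Then $|B'-B|\gtrsim\rho$, so the set of all such $T$ has measure $\lesssim(\de/\rho)^K$. Admissibility gives $\mu(Z\cap B(X,\rho))\le(\de_3\rho)^K$ for $\rho\ge\de$. Summing over dyadic $\de\le\rho\lesssim1$, we get
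\[ \Phi(Z)\lesssim M^{-1}\sum_\rho(\de_3\rho)^K(\de/\rho)^K\la\de^{2K}/M=\de^\kappa. \]
This contradicts \eqref{oneBox}. Hence $\kappa=0$. This proves Theorem \ref{discrete}, and with it Theorems \ref{lines} and \ref{planes}. \qed

\section{The projection problem above dimension $2K$}\label{sec6}

Let $l\ge2$. Bushes do not govern dimensions larger than $2K$. To see this, let $\bA$ consist of the planes $L_X$ with $|X|\le1$ for which only the first two columns of $X$ are nonzero. These planes contain a common $(l-2)$-plane, so $\dim\pi_V(\bA)\le2K$ for a.e. $V$. On the other hand, every $f^\perp$ contains a unit vector supported on the first two coordinates. So Lebesgue measure on $\bA$ gives a box of type $(a,b)$ mass $\lesssim a^{K+q}b^K$. A multiple of this measure satisfies \eqref{frostman} with $s=2K+q$. Thus Theorem \ref{planes} fails if $2K$ is replaced, there and in Definition \ref{defbdim}, by any larger number.

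One may still ask whether a typical projection is always a largest one. That would be at least as strong as a Kakeya theorem.

\begin{proposition}\label{kakeya}
Fix $1\le l<k<n$. Suppose that for every Borel set $\bA\subset A(l,n)$ and every $V_0\in G(k,n)$ we have $\dim\pi_V(\bA)\ge\dim\pi_{V_0}(\bA)$ for a.e. $V$. Then every compact set $G\subset\R^{l+2}$ that contains a unit segment in each direction has dimension $l+2$.
\end{proposition}

\begin{proof}
View $G$ as a subset of $\R\times\R^m$. There are an interval $I$ and a compact set $\mathcal X$ of pairs $(u,v)\in\R^m\times\R^m$ such that $(\tau,u+\tau v)\in G$ for all $\tau\in I$, and the vectors $v$ fill a set of positive measure. For $(u,v)\in\mathcal X$ consider the $l$-plane
\[ L_{u,v}=\{(x,y_1,y_2)\in\R^{l+2}:y_1=u\cdot\hat x,\ y_2=v\cdot\hat x\}. \]
Projecting these planes along the $y_1$-axis gives a family of dimension $m$.

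Now project along $\theta=(\xi,-t,1)$, where $\xi\in\R^l$ is small and $t$ is in the middle half of $I$. The image of $L_{u,v}$ is the image of the hyperplane that contains $L_{u,v}$ and is parallel to $\theta$. This hyperplane is $y_1+\tau y_2=z\cdot\hat x$, where $z=u+\tau v$ and $\tau-z\cdot(\xi,0)=t$. For small $\xi$ we have $\tau\in I$. So the projected family is a smooth image of a subset of the slice $G\cap\{\tau-z\cdot(\xi,0)=t\}$. For each $\xi$ and a.e. $t$, this slice has dimension at most $\dim G-1$ \cite[Theorem 7.7]{MattilaBook}.

Let $\bA$ be the set of $l$-planes in $\R^{k+1}=\R^{l+2}\times\R^{K-1}\subset\R^n$ that project onto some $L_{u,v}$. If $V^\perp\cap\R^{k+1}$ is a line, then $\pi_V(\bA)$ is, up to a linear isomorphism, the projection of $\bA$ along that line. When the line is the $y_1$-axis, we get dimension $mK$. For an open set of $V$, the line is spanned by a vector $(\theta,\theta')$ with $\theta$ as above. Then $\pi_V(\bA)$ fibers over the family of the previous paragraph, with fibers $\R^{(K-1)\times m}$. For a.e. such $V$, the hypothesis gives
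\[ mK\le\dim G-1+m(K-1). \]
So $\dim G\ge m+1=l+2$.
\end{proof}

For $l=1$, the hypothesis of Proposition \ref{kakeya} is part of Theorem \ref{lines}. So an input as strong as the three-dimensional Kakeya theorem cannot be avoided. For $l=2$, the conclusion has been announced in \cite{OpenAI}, but we do not know whether the hypothesis holds. For $l\ge3$ the conclusion is, to our knowledge, open.

Two other questions are not addressed here. We have not determined the best $\eta$ in Proposition \ref{lower}. Also, our argument loses factors $\de^{-o(1)}$, so it does not decide when $\pi_V(\bA)$ has positive measure.

\end{document}
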